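# Level density at zero virtuality in a gas of intersecting vortices

Claude

*Autonomous unpublished manuscript*

## Abstract

The low-lying Dirac spectrum is studied in a random gas of flat, oriented center vortex sheets on $\mathbb R^3\times S^1$. For isotropically distributed sheets, and more generally whenever two non-static directions intersect transversally, we prove that the number of levels below $\lambda$ per unit volume is at least $\exp(-C|\log\lambda|^{3/4})$. A similar bound holds for sheets parallel to the coordinate planes. In both cases the level density at zero virtuality is infinite, at every vortex density, thickness and non-zero temperature. The main tool is a determinant inequality for the zero modes produced by spectral flow. It shows that these modes can be localized faster than exponentially, with no adiabatic, orthogonal or holomorphic structure.

## 1 Introduction

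By the Banks–Casher relation [2], the quark condensate measures the density of Dirac levels at zero virtuality. There is considerable numerical evidence that center vortices supply such levels. They have been seen in the random vortex surface model [3], in center-projected lattice fields [4] and in classical configurations with vortex intersections [5]. We know of no proof that a four-dimensional vortex ensemble has a non-zero level density at zero.

Reinhardt and Tok [1] approached the problem through the spectral flow of the Dirac Hamiltonian on the four-torus. For two homogeneous orthogonal fluxes they built the zero mode out of the levels which cross zero energy. Non-orthogonal vortices were treated numerically. They also observed that the lowest eigenvalue of the Dirac operator drops as vortex–antivortex pairs are added, and they asked whether this effect can generate a level density at zero virtuality.

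More is known in two dimensions, where the zero modes are explicit [6]. Casher and Neuberger [7] argued that a random magnetic field enhances the density near zero, and Ueki [8] proved lower bounds for some random Pauli operators with zero mean field. For strong fields with a holomorphic structure, exponentially small eigenvalues were obtained by Berman [9] and, on surfaces, counted by Hitrik, Sjöstrand and Vogel [10]. Sheets with general directions admit no such structure. What remains available for a non-degenerate field of strength $b$ is decay like $\exp(-c\sqrt b\,L)$ over a distance $L$ [11, 12].

In this paper we answer the question of [1] affirmatively for Poisson gases of flat sheets at non-zero temperature, that is, in the limit $L_1,L_2,L_3\to\infty$ of the torus at fixed $L_4=\beta$. Let $N(\lambda)$ be the mean number of Dirac eigenvalues in $[-\lambda,\lambda]$ per unit volume. For an isotropic gas, and for a large class of others, we prove

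$$N(\lambda)\ \ge\ \exp\big(-C|\log\lambda|^{3/4}\big)\qquad(\lambda\to0). \tag{1.1}$$

Thus $N(\lambda)/\lambda\to\infty$, and the quenched condensate is at least $m^{-1+o(1)}$ for quark mass $m\to0$.

The proof uses rare regions, as in the theory of Lifshitz tails. A nearly homogeneous field in a box of side $L$ has probability at least $e^{-CL}$. Exponential decay of the zero modes would then give only $N(\lambda)\ge\lambda^\alpha$, with no guarantee that $\alpha<1$. The essential step is to improve the decay from $\exp(-c(bL^2)^{1/2})$ to $\exp(-c(bL^2)^{2/3})$. To do so we use a heat kernel form of the anomaly formula [13]. The idea of detecting small eigenvalues by that formula is taken from the holomorphic setting of [9].

The paper is arranged as follows. Section 2 treats nearly homogeneous fields. Section 3 defines the gas and deals with orthogonal sheets. Section 4 proves (1.1) and gives a weaker result at zero temperature. Section 5 contains concluding remarks, and our conventions are collected in the appendix.

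## 2 Fermions in nearly homogeneous intersecting fields

We begin with an arbitrary smooth gauge field on a flat four-torus. Let $\mathcal D$ be the Hermitian Dirac operator and $\Gamma$ the chirality. Let $D$ be the block of $\mathcal D$ which maps $\Gamma=1$ to $\Gamma=-1$. Its index $Q$ is, up to sign, the spectral flow of the Dirac Hamiltonian during one period [14]. We write $P$ for the projector onto $\ker D$, and

$$Z(u)=\operatorname{Tr}e^{-u\mathcal D^2},\qquad Z^-(u)=\operatorname{Tr}e^{-uDD^\dagger}.$$

The localization of the zero modes is measured by the determinant of $Pe^{2\theta}P$ on $\ker D$, where $\theta$ is a weight function.

**Proposition 1.** *Let $\theta$ be smooth, with $0\le\theta\le\Theta$, $|\nabla\theta|\le a$ and mean value $\bar\theta$. Let $u\ge a^{-2}$. After $\theta$ is replaced by a suitable translate,*

$$\log\det(Pe^{2\theta}P)\le 2\bar\theta Q+e\,Z\Big(\frac1{2a^2}\Big)+\int_{a^{-2}}^{u}Z^-(v)\frac{dv}{v}+4\Theta Z^-(u). \tag{2.1}$$

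*Proof.* For $0\le s\le1$ put

$$\mathcal D_s=e^{-s\Gamma\theta}\mathcal De^{-s\Gamma\theta}=\mathcal D+sB,\qquad B=-\{\Gamma\theta,\mathcal D_s\}=i\gamma_j(\partial_j\theta)\Gamma .$$

The operator $B$ is Hermitian and $\|B\|\le a$. The chiral block of $\mathcal D_s$ is $D_s=e^{s\theta}De^{-s\theta}$, with index $Q$ and kernel $e^{s\theta}\ker D$. Let $P_s$ be the orthogonal projector onto this kernel. Differentiating the Gram determinant of a basis gives

$$\log\det(Pe^{2\theta}P)=2\int_0^1\operatorname{Tr}(\theta P_s)\,ds. \tag{2.2}$$

Let $Z_s,Z_s^-$ be the heat traces of $\mathcal D_s$, and put

$$I_s(v)=\operatorname{Tr}\big(\Gamma\theta e^{-v\mathcal D_s^2}\big),\qquad u_0=a^{-2},\qquad u_1=ue^{2\Theta}.$$

*The anomaly relation.* By cyclicity of the trace,

$$\partial_sZ_s(v)=-2v\operatorname{Tr}\big(B\mathcal D_se^{-v\mathcal D_s^2}\big)=4v\operatorname{Tr}\big(\Gamma\theta\mathcal D_s^2e^{-v\mathcal D_s^2}\big)=-4v\,\partial_vI_s(v).$$

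Since $Z_s=Q+2Z_s^-$, the function $W(s)=\int_{u_0}^{u_1}Z_s^-(v)\,dv/v$ obeys $W'=2I_s(u_0)-2I_s(u_1)$. As $W(1)\ge0$, we obtain

$$2\int_0^1I_s(u_1)\,ds\le2\int_0^1I_s(u_0)\,ds+W(0). \tag{2.3}$$

Because $Z^-$ is decreasing,

$$W(0)\le\int_{u_0}^uZ^-(v)\frac{dv}v+2\Theta Z^-(u). \tag{2.4}$$

*Large times.* By min-max, each singular value of $D_s^\dagger=e^{-s\theta}D^\dagger e^{s\theta}$ is at least $e^{-\Theta}$ times the corresponding one of $D^\dagger$. Hence $Z_s^-(u_1)\le Z^-(u)$. Using $0\le\theta\le\Theta$ in the two chiral sectors gives

$$I_s(u_1)\ge\operatorname{Tr}(\theta P_s)-\Theta Z^-(u). \tag{2.5}$$

*Small times.* Duhamel's formula, the identity $\{\Gamma\theta,\mathcal D_s\}=-B$ and Hölder's inequality for traces give

$$\partial_sI_s(u_0)=\int_0^{u_0}\operatorname{Tr}\big(Be^{-v\mathcal D_s^2}Be^{-(u_0-v)\mathcal D_s^2}\big)\,dv\le u_0a^2Z_s(u_0)=Z_s(u_0).$$

The ordered eigenvalues of $|\mathcal D_s|$ and $|\mathcal D|$ differ by at most $a$. Therefore $\lambda_j(s)^2\ge\lambda_j(0)^2/2-a^2$, and $Z_s(u_0)\le e\,Z(u_0/2)$.

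The average of $I_0(u_0)$ over all translates of $\theta$ equals $\bar\theta\operatorname{Tr}(\Gamma e^{-u_0\mathcal D^2})=\bar\theta Q$. Choose a translate for which $I_0(u_0)\le\bar\theta Q$. Then

$$2\int_0^1I_s(u_0)\,ds\le2\bar\theta Q+e\,Z(u_0/2). \tag{2.6}$$

Equations (2.2)–(2.6) yield (2.1). ∎

We now turn this inequality into a local statement for Abelian fields. For an open region $\Omega$, let $n_\Omega(\lambda)$ be the number of eigenvalues $\le\lambda^2$ of $\mathcal D^2$ with Dirichlet conditions. Equivalently, it is the largest dimension of a subspace of $H^1_0(\Omega)$ on which $\|\mathcal D\psi\|\le\lambda\|\psi\|$. We consider two kinds of boxes:

- $\Omega=(0,L)^3\times S^1_\beta$ with $L\ge\beta$, for which we set $d=3$ and $L_*=\beta$;
- $\Omega=(0,L)^4$, for which we set $d=4$ and $L_*=L$.

**Theorem 2.** *Let $\omega$ be a constant two-form with $\omega\wedge\omega\ne0$. There are $\varepsilon,c,C_0>0$, depending only on $\omega$, with the following property. If $bL_*^2\ge C_0$ and*

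$$\int_\Omega|F-b\omega|^2\le\varepsilon b^2|\Omega|, \tag{2.7}$$

*then for every smooth potential with field strength $F$,*

$$n_\Omega\Big(L^{-1}e^{-c(bL^2)^{2/3}}\Big)\ge c\,b^2|\Omega|. \tag{2.8}$$

The field need only be close to a constant in the mean square. No bound on its derivatives is required.

*Proof.* We use a large integer $p$, a large number $K$ and a small number $c_1$, chosen in this order. After that, $\varepsilon$ is taken small and $C_0$ large. Constants called $C$ depend only on $\omega$.

*Step 1: closing the box.* Identify opposite faces of $\Omega$ to obtain a torus. There is a constant field $F_0$ with quantized fluxes and $|F_0-b\omega|\le CL_*^{-2}\le Cb/C_0$. Let $A_0$ be a connection on the torus with this field strength.

On $\Omega$ write $A=A_0+\alpha$, and remove from $\alpha$ its orthogonal projection onto the closed one-forms. This amounts to a gauge transformation and, for $d=3$, a shift of $A_0$ by a constant multiple of $dx_4$. The remainder satisfies

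$$\|\alpha\|\le\frac L\pi\|d\alpha\|=\frac L\pi\|F-F_0\|.$$

To see this, expand $\alpha_j$ in sines of $x_j$ and cosines of the other coordinates, using a Fourier series in the periodic direction if there is one. Only transverse modes remain, and their wave numbers are at least $\pi/L$.

Let $\Omega'$ be the set of points at distance more than $L/p$ from the faces. Choose a cutoff $\zeta$ compactly supported in $\Omega$, equal to one on $\Omega'$, with $|\nabla\zeta|\le Cp/L$. The connection $A_0+\zeta\alpha$ is defined on the torus and agrees with $A$ on $\Omega'$. Its field strength $\tilde F$ obeys

$$\int|\tilde F-b\omega|^2\le\varepsilon'b^2|\Omega|,\qquad\varepsilon'=Cp^2(\varepsilon+C_0^{-2}). \tag{2.9}$$

The number $\varepsilon'$ can be made as small as we wish once $p$ is fixed. We now work with this connection.

*Step 2: counting levels.* Choose an orthonormal frame in which $\omega=\omega_1dx_1\wedge dx_2+\omega_2dx_3\wedge dx_4$ with $\omega_1\ge\omega_2>0$. Take $\Gamma=s_1s_2$ in this frame, with $s_1,s_2$ as in the appendix.

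On $\Gamma=-1$ the spin term in (A.1) is at least $-b(\omega_1-\omega_2)-C|\tilde F-b\omega|$. Apply (A.2) to the fraction $1-\eta$ of the kinetic term, where $\eta=\omega_2/(\omega_1+\omega_2)$. This gives

$$DD^\dagger\ge\eta\nabla^\dagger\nabla+b\omega_2-C|\tilde F-b\omega|. \tag{2.10}$$

For the connection $A_0$ the same estimate shows that $DD^\dagger>0$. Thus $Q$ is positive, and by the index theorem it is comparable to $b^2|\Omega|$.

By (2.9), (2.10) and the eigenvalue bound (A.3), $DD^\dagger$ has at most $C\varepsilon'b^2|\Omega|$ eigenvalues below $b\omega_2/2$. By (A.1) and (A.3), $\mathcal D^2$ has at most $C|\Omega|(E+b)^2$ eigenvalues below $E$. Hence, for $K\ge2$,

$$Z(v)\le C|\Omega|(v^{-1}+b)^2,\qquad Z^-(K/b)\le C\big(\varepsilon'+e^{-K\omega_2/4}\big)Q. \tag{2.11}$$

The second bound uses $e^{-vE}\le e^{-vb\omega_2/4}e^{-vE/2}$ for $E\ge b\omega_2/2$.

*Step 3: the weight.* Divide the torus into $p^d$ cells by cutting each side of length $L$ into $p$ equal parts. Fix a smooth function on the unit $d$-cube with values in $[0,1]$, equal to one outside the concentric cube of half the side. Let its mean be $1-\delta$, where $0<\delta<1$ is an absolute constant. Copy it into every cell and multiply by

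$$\Theta=c_1(bL^2)^{2/3}.$$

This defines $\theta$, with $\bar\theta=(1-\delta)\Theta$ and $|\nabla\theta|\le a:=Cp\Theta/L$. We have

$$a^4=Cp^4c_1^3\,b^2\Theta,$$

and $a^2\ge b$ once $C_0$ is large.

Apply Proposition 1 with $u=K/b$, translating the cells together with $\theta$. By (2.11), the last three terms of (2.1) add up to at most

$$CK^2a^4|\Omega|+C\big(\varepsilon'+e^{-K\omega_2/4}\big)\Theta Q\le C\big(K^2p^4c_1^3+\varepsilon'+e^{-K\omega_2/4}\big)\Theta Q .$$

Our choice of constants makes this at most $\delta\Theta Q/2$. Thus

$$\log\det(Pe^{2\theta}P)\le(2-\tfrac32\delta)\Theta Q. \tag{2.12}$$

The matrix $Pe^{2\theta}P$ has at least $Q$ eigenvalues, all of them $\ge1$. If fewer than $\delta Q/4$ were $\le e^{(2-\delta)\Theta}$, the left side of (2.12) would exceed $(1-\delta/4)(2-\delta)\Theta Q$, which is impossible. There is therefore a space of zero modes, of dimension at least $\delta Q/4$, on which

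$$\int_{\{\theta=\Theta\}}|\psi|^2\le e^{-\delta\Theta}\|\psi\|^2. \tag{2.13}$$

*Step 4: cutting along the cell walls.* Let $\zeta_1$ equal one on the central half of every cell and vanish near the walls, with $|\nabla\zeta_1|\le Cp/L$. Both $1-\zeta_1$ and $\nabla\zeta_1$ are supported where $\theta=\Theta$. For the modes in (2.13), and large $C_0$,

$$\|\zeta_1\psi\|\ge\tfrac12\|\psi\|,\qquad \|\mathcal D(\zeta_1\psi)\|\le CpL^{-1}e^{-\delta\Theta/2}\|\psi\|\le\lambda\|\zeta_1\psi\|,$$

where $\lambda=L^{-1}e^{-\delta\Theta/4}$. The Dirichlet problem on the union of the open cells is a direct sum. Hence the numbers $n_{\rm cell}(\lambda)$ add up to at least $\delta Q/4$.

Let $U$ be the union of the cells not contained in $\Omega'$. Then $|U|\le C|\Omega|/p$. Apply (A.1) and (A.3) to spinors supported in $U$, using $\lambda^2\le L_*^{-2}\le b$. This gives

$$n_U(\lambda)\le C\int_U(b+|\tilde F|)^2\le C(p^{-1}+\varepsilon')\,b^2|\Omega|\le\delta Q/8 .$$

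The other cells therefore carry at least $\delta Q/8$ modes. In these cells the connection is the original one, which proves (2.8). ∎

## 3 Level density for orthogonally intersecting vortices

We first define the gas on $X=\mathbb R^3\times S^1_\beta$ for arbitrary directions.

The direction of an oriented sheet is a two-form $\nu=e\wedge e'$, where $e,e'$ are orthonormal and span its normal plane. Let $\pi_\nu$ be the projection onto that plane, and put $w=\pi_\nu e_4$. The sheet is called *static* if $w=0$. Its position $y$ is a point of the normal plane modulo $\beta w\mathbb Z$. The space of positions is thus a plane for static sheets, and otherwise a cylinder of circumference $\beta|w|$.

Fix a smooth radial profile $g\ge0$ on $\mathbb R^2$, with integral one and support of radius $\ell$. A sheet of flux $\Phi>0$ has the field strength

$$F_{\nu,y}(x)=\Phi\,\nu\sum_{z\in\beta w\mathbb Z}g(\pi_\nu x-y-z), \tag{3.1}$$

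where the sum has one term in the static case. For $\Phi=\pi$ this is an $SU(2)$ center vortex, and $\Phi=2\pi$ is the flux used in [1].

The sheets form a Poisson process of intensity $\mu(d\nu)\,dy$. Here $\mu$ is a finite measure invariant under $\nu\to-\nu$, so vortices and antivortices are equally likely. We assume that

$$\int_{w\ne0}|w|^{-1}d\mu<\infty .$$

This holds for any finite set of directions. It also holds for the isotropic measure, under which $|w|^2$ is uniform on $[0,1]$.

Only finitely many sheets meet a bounded region, so the total field $F$ is smooth. The sum in (3.1) integrates to one over $y$, and for $w\neq0$ it is bounded by $C/|w|$. Campbell's formula therefore gives

$$\mathbb EF(x)=0,\qquad\mathbb E|F(x)|^2<\infty. \tag{3.2}$$

The potential is determined by $F$ up to a gauge transformation and a constant $A_4$. Our lower bounds hold for every choice of this constant, and hence for periodic and antiperiodic quarks alike.

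For $\Lambda=(0,L')^3\times S^1_\beta$ we define

$$N(\lambda)=\liminf_{L'\to\infty}\frac{\mathbb E\,n_\Lambda(\lambda)}{|\Lambda|}.$$

By min-max, every self-adjoint realization of $\mathcal D$ on $\Lambda$, or on a torus containing it, has at least $n_\Lambda(\lambda)$ eigenvalues in $[-\lambda,\lambda]$. Lower bounds on $N$ therefore apply to all such boundary conditions. The quenched condensate $\Sigma(m)$ is the mean of $\sum_jm/(\lambda_j^2+m^2)$ per unit volume, with any ultraviolet cutoff. It obeys

$$\Sigma(m)\ge\frac{N(m)}{2m}. \tag{3.3}$$

Two elementary facts will be used. First, suppose that an event $\mathcal E$, depending only on the sheets, implies $n_\Omega(\lambda)\ge k$ for a box $\Omega$. Filling $\Lambda$ with disjoint translates of $\Omega$ gives

$$N(\lambda)\ge k\,\mathbb P(\mathcal E)/|\Omega|. \tag{3.4}$$

Second, multiply the Poisson intensity by $1+f$, where $f\ge0$ is bounded and supported on a set of finite measure. The density of the new law has second moment $\exp\int f^2\,d\mu\,dy$. If $\mathcal E$ has probability at least $1/2$ under the new law, the Cauchy–Schwarz inequality gives

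$$\mathbb P(\mathcal E)\ge\tfrac14\exp\Big(-\int f^2\,d\mu\,dy\Big). \tag{3.5}$$

From now on constants may depend on $\mu,g,\Phi$ and $\beta$. We start with the orientations which occur on a lattice.

**Theorem 3.** *Suppose that $\mu$ is supported on the directions $\pm dx_i\wedge dx_j$, with positive weight on $dx_1\wedge dx_2$ and $dx_3\wedge dx_4$. Then for all small $\lambda$,*

$$N(\lambda)\ge\exp\big(-C|\log\lambda|^{4/5}\log|\log\lambda|\big). \tag{3.6}$$

*Proof.* Call the sheets with $\nu=\pm dx_i\wedge dx_j$ of type $ij$. For large $t$ set

$$r=t^{3/5},\qquad R=t^{1/5},\qquad b=t^{-1/5},\qquad J=\lceil t^{4/5}\rceil,$$

and take $\Omega=(-r,r)^2\times(-R,R)\times S^1_\beta$. Consider three independent events.

(i) No sheet of type 13, 23, 14 or 24 meets $\Omega$. The probability is at least $e^{-CrR}$.

(ii) The sheets of type 34 meeting $\Omega$ are exactly $J$ positively oriented ones with $|y_3|\le\ell$. The probability is at least $e^{-C(R+J\log J)}$.

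(iii) The sheets of type 12 produce a field $F_{12}$ for which the solution of $\Delta\chi=F_{12}-b$ on $(-r,r)^2$, with zero boundary values, obeys $\sup|\chi|\le Cr\log r$.

To estimate the probability of (iii), raise the intensity of the positive sheets of type 12 meeting $\Omega$ by $b/\Phi$. Then $F_{12}$ has mean $b$ on the square. Let $f_k$, $k\in\mathbb N^2$, be the coefficients of $F_{12}-b$ in the orthonormal sine basis. Campbell's formula gives $\mathbb Ef_k^2\le C$ and $\mathbb E\sum_kf_k^2\le Cr^2$ under the new law. Moreover,

$$\sup|\chi|\le Cr\sum_k|f_k|\,|k|^{-2}.$$

Estimate the terms with $|k|\le r$ one by one, and the rest by Cauchy–Schwarz. This gives $\mathbb E\sup|\chi|\le Cr\log r$. By Markov's inequality and (3.5), the event (iii), with a large enough constant, has probability at least $\frac14e^{-Cb^2r^2}$ in the original gas.

The three events together thus have probability at least $\exp(-Ct^{4/5}\log t)$. When they occur, the field in $\Omega$ is

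$$F=\Delta\varphi_1\,dx_1\wedge dx_2+\Delta\varphi_2\,dx_3\wedge dx_4,\qquad \varphi_1=\tfrac b4(x_1^2+x_2^2)+\chi .$$

The function $\varphi_2(x_3,x_4)$ is the convolution of the $J$ fluxes with the Green function $(2\pi)^{-1}\log|2\sinh(\pi(x_3+ix_4)/\beta)|$ of the cylinder. Hence

$$\varphi_2=\frac{\Phi J}{2\beta}|x_3|+O(J).$$

In a suitable gauge $A=(-\partial_2\varphi_1,\ \partial_1\varphi_1,\ -\partial_4\varphi_2,\ \partial_3\varphi_2+q)$, with a constant $0\le q<2\pi/\beta$. Let $\psi_0$ be a constant spinor with $s_1=s_2=1$. As in [6],

$$\psi=e^{-\varphi}\psi_0,\qquad\varphi=\varphi_1+\varphi_2+qx_3,$$

is annihilated by $\nabla_1+i\nabla_2$ and by $\nabla_3+i\nabla_4$. It therefore solves $\mathcal D\psi=0$ in $\Omega$.

Now $br^2=t$ and $JR\ge t$, whereas $J+R+r\log r=o(t)$. So $\varphi=o(t)$ in a fixed neighborhood of the center. On the other hand, $\varphi\ge ct$ wherever $\max(|x_1|,|x_2|)\ge r/2$ or $|x_3|\ge R/2$. Cutting $\psi$ off in this outer region gives $n_\Omega(e^{-c't})\ge1$ for some $c'>0$. Equation (3.4), with $t=|\log\lambda|/c'$, proves (3.6). ∎

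## 4 Level density for non-orthogonally intersecting vortices

For general directions there is no explicit solution of the Dirac equation, and Theorem 2 takes its place. Two sheets are transversal if $\nu\wedge\nu'\ne0$.

**Theorem 4.** *Suppose that the transversal pairs of non-static directions have positive measure under $\mu\otimes\mu$. Then for all small $\lambda$ and $m$,*

$$N(\lambda)\ge\exp\big(-C|\log\lambda|^{3/4}\big),\qquad\Sigma(m)\ge\frac1{2m}\exp\big(-C|\log m|^{3/4}\big). \tag{4.1}$$

The hypothesis holds for the isotropic gas, however dilute. It also holds for any gas containing the moving vortex of [1], with $\nu\propto dx_3\wedge(dx_4-\tau dx_2)$ and $\tau\ne0$, together with its image under a cyclic permutation of the space axes.

*Proof.* Let $\mu'$ be the restriction of $\mu$ to non-static directions. Its support contains $\nu_1,\nu_2$ with $\nu_1\wedge\nu_2\ne0$. Take small neighborhoods $U_1,U_2$ of them and define

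$$h=\frac{1_{U_1}}{\mu'(U_1)}+\frac{1_{U_2}}{\mu'(U_2)}$$

on non-static directions, with $h=0$ on static ones. The form

$$\omega=\Phi\int h(\nu)\,\nu\,d\mu$$

is close to $\Phi(\nu_1+\nu_2)$. Since $(\nu_1+\nu_2)\wedge(\nu_1+\nu_2)=2\nu_1\wedge\nu_2$, it satisfies $\omega\wedge\omega\ne0$.

Take $\Omega=(0,L)^3\times S^1_\beta$, and multiply the intensity of the sheets meeting $\Omega$ by $1+bh$. Under the new law, for $x\in\Omega$,

$$\mathbb EF(x)=b\omega,\qquad\mathbb E|F(x)-b\omega|^2\le C(1+b),$$

by the same computation as for (3.2). Fix $b\ge C_0/\beta^2$ so large that $C(1+b)\le\varepsilon b^2/2$. This choice does not depend on $L$. By Markov's inequality, the event (2.7) has probability at least $1/2$ under the new law.

It remains to estimate the cost of this change. The positions of a non-static sheet lie on a cylinder of circumference at most $\beta$. The sheet can meet $\Omega$ only if the axial coordinate of $y$ lies in an interval of length at most $\sqrt3L+2\ell$. Indeed, the axis is orthogonal to $w$, and hence to $e_4$. The exponent in (3.5) is therefore at most

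$$b^2\beta(\sqrt3L+2\ell)\int h^2\,d\mu\le CL .$$

So (2.7) has probability at least $\frac14e^{-CL}$ in the original gas. Theorem 2 and (3.4) give

$$N(\lambda)\ge c\,e^{-CL}\qquad\text{for }\lambda\ge e^{-cL^{4/3}}$$

and all large $L$. Choosing $L$ proportional to $|\log\lambda|^{3/4}$ proves the first inequality in (4.1). The second follows from (3.3). ∎

The proof uses only the first two moments of the field on which the extra sheets are superimposed. The theorem therefore remains true if one adds any independent, smooth, stationary Abelian gauge field with $\mathbb E|F|^2<\infty$.

At zero temperature the argument gives a bound in a finite window. Consider the gas on $\mathbb R^4$, without periodic images, in units where $\ell=1$. Let $\mu=n\mu_0$, where $\mu_0$ is a fixed symmetric probability measure whose support contains a transversal pair. Define $h$ and $\omega$ as above from $\mu_0$, with no restriction to non-static directions. In the rest of this section constants are independent of $n$.

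Multiply the intensity of the sheets meeting $(0,L)^4$ by $1+\kappa h/\sqrt n$, with $n\ge\kappa^2$. The mean field becomes $b\omega$ with $b=\kappa\sqrt n$, and the variance is at most $Cn=Cb^2/\kappa^2$. For a large fixed $\kappa$, the event (2.7) has new probability at least $1/2$.

For $L\ge1$ the exponent in (3.5) is at most $CL^2$. Apply Theorem 2 with $L^2=\max(1,C|\log\lambda|^{3/2}/\sqrt n)$. For all sufficiently large $n$ we obtain

$$N(\lambda)\ge c\,n\exp\big(-C|\log\lambda|^{3/2}/\sqrt n\,\big),\qquad0<\lambda\le1. \tag{4.2}$$

In particular, $N(\lambda)\ge c\,n\,\lambda^{1/2}$ for $e^{-cn}\le\lambda\le1$. For strongly overlapping vortices of arbitrary directions, the enhancement thus persists down to a scale exponentially small in $n\ell^2$. Equation (4.2) does not decide the limit $\lambda\to0$ on $\mathbb R^4$.

## 5 Concluding remarks

We have shown that intersecting vortex sheets generate an infinite level density at zero virtuality at every non-zero temperature. This holds for lattice directions and for isotropic directions, at arbitrary density and thickness. The sheets are oriented and Abelian, so monopole loops and instantons are not needed for the effect.

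Theorem 2 extends the connection between spectral flow and localized zero modes, found in [1] for homogeneous orthogonal fluxes, to non-orthogonal and inhomogeneous fields. Its exponent comes from a balance in (2.1). The spectral flow contributes $\Theta b^2|\Omega|$, the gradient of the weight costs $(\Theta/L)^4|\Omega|$, and the two are comparable at $\Theta\sim(bL^2)^{2/3}$.

Non-static sheets are essential. If all sheets are static, $A_4=0$ and the quarks are antiperiodic, then $\mathcal D^2=-\partial_4^2+H^2\ge\pi^2/\beta^2$, where $H$ is the time-independent Dirac Hamiltonian. Adding any positive density of isotropic sheets replaces this gap by the divergence (4.1).

The results concern flat sheets in the quenched approximation, and we do not claim that the exponents are optimal. The limit $\lambda\to0$ at zero temperature remains open. So does the case of gases covered by neither Theorem 3 nor Theorem 4, such as one static direction together with a single tilted one.

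## Appendix A Conventions

The $SU(2)$ potential is $A\tau_3$. The two color components decouple, and we count the levels of one of them. We use Hermitian Dirac matrices and

$$\nabla_j=\partial_j-iA_j,\qquad F=dA,\qquad\mathcal D=-i\gamma_j\nabla_j .$$

Antiperiodic boundary conditions are absorbed by shifting $A_4$ by $\pi/\beta$. One has

$$\mathcal D^2=\nabla^\dagger\nabla+i\sum_{j<k}\gamma_j\gamma_kF_{jk}. \tag{A.1}$$

The matrices $s_1=-i\gamma_1\gamma_2$ and $s_2=-i\gamma_3\gamma_4$ are commuting Hermitian involutions, and $s_1s_2=\pm\gamma_5$. If $F$ has only the components $F_{12}$ and $F_{34}$, the spin term in (A.1) is $-s_1F_{12}-s_2F_{34}$. Expanding $\|(\nabla_1+i\nabla_2)\psi\|^2+\|(\nabla_3+i\nabla_4)\psi\|^2\ge0$ gives, for any $F$, the standard inequality

$$\nabla^\dagger\nabla\ge F_{12}+F_{34}. \tag{A.2}$$

On a rectangular four-torus with all periods at least $L_*$, the Sobolev inequality

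$$\|f\|_4^2\le C\big(\|\nabla f\|_2^2+L_*^{-2}\|f\|_2^2\big)$$

holds with an absolute constant. This follows by dividing the torus into boxes with sides between $L_*$ and $2L_*$. Together with the diamagnetic inequality, it implies the Cwikel–Lieb–Rozenblum bound in the form proved in [15]: for every $U(1)$ connection and every $V\ge0$,

$$\#\big\{\text{negative eigenvalues of }\nabla^\dagger\nabla+L_*^{-2}-V\big\}\le C\int V^2, \tag{A.3}$$

where $C$ is absolute.
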